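\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Sharp finiteness and vanishing theorems]{Sharp finiteness and vanishing theorems for manifolds with a weighted Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$, $n\ge3$, be a complete manifold on which a weighted Poincar\'e inequality with weight $\rho$ and the bound $\Ric\ge-\frac{n-1}{n-2}\rho$ hold outside a compact set. We prove that $M$ has finitely many nonparabolic ends. If the hypotheses hold everywhere, two nonparabolic ends force a warped product. No growth or completeness condition on $\rho$ is needed. For $\rho\geq0$ we also raise the constant $\frac n{n-1}$ in the vanishing theorems for $L^2$ harmonic 1-forms to any number below $\frac{n-1}{n-2}$, and to $\frac{n-1}{n-2}$ itself when $n\ge5$. The constant $\frac{n-1}{n-2}$ is optimal in every dimension.
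\end{abstract}

\maketitle

\section*{Introduction}

X. Wang \cite{W} considered conformally compact manifolds $M^n$ with $\Ric\ge-(n-1)$ and $\lambda_1(M)\ge n-2$. He showed that the space $H^1(L^2(M))$ of $L^2$ harmonic 1-forms is trivial unless $M$ is a warped product with warping function $\cosh t$. Li and Wang \cite{LW1} treated general complete manifolds. They kept the bound $n-2$ for counting ends of infinite volume, but for the vanishing of $H^1(L^2(M))$ they needed $\lambda_1(M)>(n-1)^2/n$. In \cite{LW2} they replaced $\lambda_1(M)$ by a weight function $\rho$ for which
\begin{equation}\label{P}
\int_M\rho\,\phi^2\le\int_M|\nabla\phi|^2
\end{equation}
for all compactly supported $\phi$. Throughout this paper, manifolds are connected and noncompact, $n\ge3$, weights are smooth, and
\[
\gamma=\frac{n-1}{n-2}.
\]

Consider the following condition on a weight $\rho\geq0$.
\begin{itemize}
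\item[(G)] The metric $\rho\,ds_M^2$ is complete, and the supremum $S(R)$ of $\sqrt\rho$ over its ball of radius $R$ satisfies $\liminf e^{-\frac{n-3}{n-2}R}S(R)=0$ if $n\ge4$, and $\liminf S(R)/R=0$ if $n=3$.
\end{itemize}
Under \eqref{P}, (G) and $\Ric\ge-\gamma\rho$, Li and Wang \cite{LW2} proved that a manifold with two nonparabolic ends is a warped product. Lam obtained a finiteness version of this result, together with a vanishing theorem.

\begin{thm}[Lam \cite{Lam}]
Let $M^n$ be complete and satisfy \eqref{P} with $\rho\ge0$, and let $\eps>0$.
\begin{enumerate}
\item If {\rm(G)} holds and $\Ric\ge-\gamma\rho+\eps$ outside a compact set, then the number of nonparabolic ends is finite.
\item If $\rho=O(r^{2-\alpha})$ for some $\alpha>0$ and $\Ric\ge-\frac n{n-1}\rho+\eps$ on $M$, then $H^1(L^2(M))=0$.
\end{enumerate}
\end{thm}

Condition (G) in the splitting theorem was refined by Cheng and Zhou \cite{CZ}. When $\gamma$ is replaced by a constant below $\frac4{n-1}$, two ends force a product with no such condition, by Antonelli--Pozzetta--Xu \cite{APX} and Catino--Mari--Mastrolia--Roncoroni \cite{CMMR}. Hong and Wang \cite{HW} gave another proof, and a finiteness theorem for the ends of minimal hypersurfaces of finite index. At the constant $\gamma$, Sun--Wang--Zhu \cite{SWZ} and Mannella--Pozzetta \cite{MP} recently obtained the warped splitting without (G) for $n=3$. For $n\ge4$, the theorem of \cite{SWZ} assumes that $u^{-2(n-3)/(n-2)}ds_M^2$ is complete for a positive supersolution $u$ of $\Delta+\rho$, and both papers show that two arbitrary ends do not suffice.

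Our first result needs no additional hypothesis in any dimension.

\begin{theorem}\label{thm:ends}
Let $M^n$ be complete, $K\subset M$ compact, and $\rho$ a function of arbitrary sign. Assume that \eqref{P} holds for all $\phi\in C_c^\infty(M\setminus K)$ and that
\[
\Ric\ge-\frac{n-1}{n-2}\,\rho\quad\text{on }M\setminus K.
\]
Then $M$ has finitely many nonparabolic ends. If $\liminf_{x\to\infty}\rho>0$, it has finitely many ends of infinite volume.

If $K=\emptyset$, then either $M$ has at most one nonparabolic end, or $M=\R\times N$ with $N$ compact, $ds_M^2=dt^2+\eta(t)^2ds_N^2$, and $(n-2)\eta''=\rho\eta$.
\end{theorem}

Bounding $\dim H^1(L^2(M))$ is a stronger statement than bounding the number of nonparabolic ends. The growth assumption in part (2) of Lam's theorem was weakened by Dung and Sung \cite{DS} and removed by Vieira \cite{V}. As far as we know, the constant $\frac n{n-1}$ has not been improved. We show that the true threshold is again $\gamma$.

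\begin{theorem}\label{thm:forms}
Let $M^n$ be complete and satisfy \eqref{P} on $M$ with $\rho\ge0$. Assume that $\Ric\ge-\beta\rho$ outside a compact set $K$, where either
\begin{enumerate}
\item[(a)] $\beta<\frac{n-1}{n-2}$; or
\item[(b)] $\beta=\frac{n-1}{n-2}$, and either $n\ge5$, or $n=4$ and $\rho$ is a positive constant.
\end{enumerate}
Then $\dim H^1(L^2(M))<\infty$.

If $K=\emptyset$, then $H^1(L^2(M))=0$, with the following exception in case {\rm(b)}: $M=\R\times N$ with $N$ complete and of finite volume, $ds_M^2=dt^2+\eta(t)^2ds_N^2$, $(n-2)\eta''=\rho\eta$, and $\int_\R\eta^{3-n}<\infty$.
\end{theorem}

Taking $\rho=n-2$ removes conformal compactness from Wang's theorem when $n\geq4$.

\begin{cor}\label{cor:wang}
Let $M^n$, $n\ge4$, be complete with $\Ric\ge-(n-1)$ and $\lambda_1(M)\ge n-2$. Then either $H^1(L^2(M))=0$, or $M=\R\times N$ with metric $dt^2+\cosh^2t\,ds_N^2$, where $N$ is complete and of finite volume.
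\end{cor}

Both theorems fail for every constant larger than $\gamma$, even for constant weights (Proposition \ref{prop:sharp}). We do not know whether Theorem \ref{thm:forms} holds at the endpoint $\beta=\gamma$ for $n=3$, or for $n=4$ with nonconstant $\rho$. Theorem \ref{thm:ends} does cover these cases. As an application of it, we remove the growth assumption from the Cheng--Zhou characterization of the catenoid in all dimensions (Corollary \ref{cor:cat}); the case $n=3$ is in \cite{CMMR}.

Theorem \ref{thm:ends} rests on the estimate $|\nabla F|\le Cu^\gamma$ for Green potentials $F$. It is the endpoint case of an estimate of Cabr\'e--Catino--Mari--Mastrolia--Roncoroni \cite{CCMMR}, who assume $\rho\ge0$ and $\Ric\ge-\tau\gamma\rho$ with $\tau<1$ ($\tau<\frac34$ if $n=3$). We prove it by a two-point maximum principle, in the spirit of \cite{AC}, for the possibly incomplete metric $u^{2\gamma}ds_M^2$. Such metrics were used in \cite{SY,CMMR,HW,SWZ}. For Theorem \ref{thm:forms}, we apply the Bochner formula to a representative of the $L^2$ cohomology class that is coclosed for the weight $u^{b}$, with $b$ equal or close to $\frac1{n-2}$, instead of the harmonic representative.

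\section*{Preliminary lemmas}

We shall use the following fact (\cite{FCS}, \cite[Lemma 3.10]{PRS}). If \eqref{P} holds for all $\phi$ supported in an open subset of $M$, then $\Delta U+\rho U=0$ has a positive solution on that subset.

We identify 1-forms with vector fields. Let $\omega$ be a smooth closed 1-form, so that $\nabla\omega$ is symmetric, and let $P=|\omega|$. Where $P>0$, put $\nu=\omega/P$. A subscript $\nu$ denotes differentiation along $\nu$, and $\nabla^\top$ is the part of the gradient orthogonal to $\nu$. Let $\sigma$ be the trace-free part of the restriction of $\nabla\omega$ to $\nu^\perp$. Since $\nabla\omega(\nu,\cdot)=dP$,
\begin{equation}\label{kato}
|\nabla\omega|^2=P_\nu^2+2|\nabla^\top P|^2+\frac{(\dv\omega-P_\nu)^2}{n-1}+|\sigma|^2 .
\end{equation}
The Bochner formula reads
\begin{equation}\label{boch}
\tfrac12\Delta P^2=|\nabla\omega|^2+\la\omega,\nabla\dv\omega\ra+\Ric(\omega,\omega).
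\end{equation}

Part (1) of the next lemma is Yau's refined Bochner inequality, as used in \cite{LW2,Lam}. Part (2) is the Riccati inequality of Wylie \cite{Wy} for the metric $u^{2\gamma}ds_M^2$; see also \cite{SWZ}.

\begin{lem}\label{lem:point}
The following hold at every point where $\Ric\ge-\gamma\rho$.
\begin{enumerate}
\item If $\omega$ is closed and coclosed and $P>0$, then $g=P^{1/\gamma}$ satisfies $\Delta g+\rho g\ge0$. Equality implies $\nabla^\top P=0$ and $\sigma=0$.
\item Let $u>0$ satisfy $\Delta u+\rho u\le0$ at the point, and let $r$ be a smooth function with $|\nabla r|=u^\gamma$ nearby. Then $\lambda=u^{2-2\gamma}\Delta r$ satisfies
\[
\lambda_\nu\le-\frac{u^{\gamma-2}}{n-1}\,\lambda^2,\qquad\text{where }\nu=\nabla r/|\nabla r| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $\ell=\log P$. From \eqref{kato} and \eqref{boch},
\begin{equation}\label{log}
\Delta\ell+\frac{\ell_\nu^2}{\gamma}=\Ric(\nu,\nu)+\frac{|\sigma|^2}{P^2}+\frac{(\dv\omega)_\nu}{P}-\frac{2\ell_\nu\dv\omega}{(n-1)P}+\frac{(\dv\omega)^2}{(n-1)P^2}.
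\end{equation}
If $\dv\omega=0$, this gives
\[
\frac{\Delta g}g=\frac1\gamma\Big(\Ric(\nu,\nu)+\frac{|\sigma|^2}{P^2}\Big)+\frac{|\nabla^\top\ell|^2}{\gamma^2},
\]
which proves (1). For (2), take $\omega=dr$, so that $\ell=\gamma v$ with $v=\log u$. The left side of \eqref{log} is at most $\gamma(\Delta v+|\nabla v|^2)\le-\gamma\rho\le\Ric(\nu,\nu)$. Since $\frac{2\gamma}{n-1}=2\gamma-2$, we obtain
\[
(\Delta r)_\nu-(2\gamma-2)v_\nu\Delta r+\frac{(\Delta r)^2}{(n-1)u^\gamma}\le0 .
\]
Multiplying by $u^{2-2\gamma}$ gives (2).
\end{proof}

The equality cases are handled by a variant of \cite[Lemma 4.1]{LW2}.

\begin{lem}\label{lem:split}
Let $M$ be complete and let $u=e^v$ solve $\Delta u+\rho u=0$ on $M$. Let $\omega$ be a closed 1-form with $P=cu^a$ for some constants $c,a>0$. Assume that
\[
\nabla^\top P=0,\qquad\sigma=0,\qquad\dv\omega-P_\nu=-\gamma Pv_\nu .
\]
Then the universal cover of $M$ is $\R\times\tilde N$ with metric $dt^2+\eta(t)^2ds_{\tilde N}^2$, where $\nu=dt$, $u=\eta^{2-n}$ and $(n-2)\eta''=\rho\eta$. Deck transformations change $t$ by additive constants. If they all preserve $t$, then $M=\R\times N$ is a warped product of the same form, with $N$ complete.
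\end{lem}

\begin{proof}
The hypotheses give
\[
\nabla\nu=\frac{\nabla\omega-dP\otimes\nu}{P}=-\frac{v_\nu}{n-2}\,(ds_M^2-\nu\otimes\nu).
\]
So $\nu$ is closed, and $\nu=dt$ on the universal cover. The flow of the unit field $\nu$ is complete and identifies the cover with $\R\times\{t=0\}$. Since $\nabla^\top v=0$, the function $v$ depends only on $t$. The formula for $\nabla\nu$ then shows that the metric is warped with $\eta=e^{-v/(n-2)}$. Finally, $\Delta\eta^{2-n}=-(n-2)\eta^{1-n}\eta''$. Deck transformations preserve $dt$, which gives the last two assertions.
\end{proof}

We also recall the construction of Li and Tam \cite{LT}. Let $M$ be nonparabolic. For $\mu\in C_c^\infty(M)$ let $G\mu$ be the Green potential. It is the limit, along an exhaustion, of the solutions of $\Delta F=-\mu$ with zero boundary values. Given an end $E$ with respect to some compact set, choose a smooth $\chi$ which, outside a compact set, is the characteristic function of $E$. Then $f_E=\chi+G(\Delta\chi)$ is harmonic. The functions $f_E$ belonging to the nonparabolic ends with respect to a given compact set are linearly independent. Let $\mathcal K$ be the span of all the forms $df_E$, over all compact sets. Then the number of nonparabolic ends is at most $\dim\mathcal K+1$.

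\section*{Finitely many nonparabolic ends}

\begin{prop}\label{prop:lip}
Let $M$ be complete and nonparabolic, and let $u$ be a smooth positive function on $M$. Assume that $\Delta u+\rho u\le0$ and $\Ric\ge-\gamma\rho$ outside a compact set. Then for every $\mu\in C_c^\infty(M)$ there is a constant $\Lambda$ such that $|\nabla G\mu|\le\Lambda u^\gamma$ on $M$.
\end{prop}

\begin{proof}
By linearity we may assume $\mu\ge0$. Then $F=G\mu$ is nonnegative and superharmonic. Let $K_1$ be a compact set containing the support of $\mu$ and the set where the hypotheses fail. Let $d$ be the distance of the metric $u^{2\gamma}ds_M^2$. Geodesics, their parametrization and focal points refer to this metric, while $\Delta$ and $\nabla$ refer to $ds_M^2$. Define
\[
F_\Lambda(y)=\inf_{x\in M}\{F(x)+\Lambda d(x,y)\}.
\]
Then $0\le F_\Lambda\le F$, and $F_\Lambda$ is $\Lambda$-Lipschitz for $d$. Take a compact neighborhood $K_2$ of $K_1$, and choose $\Lambda>0$ with
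\[
\Lambda\ge\max_{K_2}u^{-\gamma}|\nabla F|,\qquad \Lambda\,d(K_1,M\setminus K_2)\ge\max_{K_1}F .
\]
Then $F_\Lambda=F$ on $K_1$. It suffices to prove that the open set $W=\{F_\Lambda<F\}$ is empty. Suppose it is not.

\emph{Step 1: a touching point.}
On a smooth bounded domain $\Omega\supset K_1$, solve $\Delta\psi=\eps-\mu$ with $\psi=0$ on $\partial\Omega$, where $\eps>0$. Then $\psi\le F$. If $\Omega$ is large and then $\eps$ is small, $\psi-F_\Lambda$ has a positive maximum. It is attained at a point $y\in\Omega\cap W$. Since $y\notin K_1$, we have $\Delta\psi(y)=\eps$. Moreover,
\begin{equation}\label{touch}
\psi(z)-\psi(y)\le F_\Lambda(z)-F_\Lambda(y)\quad\text{for all }z\in\Omega .
\end{equation}

\emph{Step 2: a descending geodesic.}
Call a unit speed curve $c$ in $W$ \emph{descending} if $F_\Lambda(c(\tau))=F_\Lambda(c(0))-\Lambda\tau$. Such a curve minimizes $d$, so it is a geodesic.

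A descending segment starts at every $z\in W$. Indeed, let $B\subset W$ be a compact normal ball about $z$, of radius $\delta$ so small that $\min_BF>F_\Lambda(z)$. Points that almost realize the infimum $F_\Lambda(z)$ lie outside $B$, and paths from $z$ to them cross $\partial B$. Hence $\min_{\partial B}F_\Lambda\le F_\Lambda(z)-\Lambda\delta$. By the Lipschitz bound, the radius to a minimum point is descending.

Let $c:[0,l)\to W$ be a maximal descending geodesic with $c(0)=y$. Since $F_\Lambda\ge0$, we have $l<\infty$.

\emph{Step 3: $c$ has an endpoint.}
By \eqref{touch}, the differential of $\psi$ at $y$ has $d$-norm at most $\Lambda$, and $\psi(c(\tau))\le\psi(y)-\Lambda\tau$ for small $\tau$. So the gradient of $\psi$ at $y$ in the metric $u^{2\gamma}ds_M^2$ is $-\Lambda c'(0)$.

Let $S$ be a small piece of the level set of $\psi$ through $y$. It is normal to $c$. By \eqref{touch}, $F_\Lambda\ge F_\Lambda(y)$ on $S$, so $d(S,c(\tau))=\tau$ for all $\tau<l$. Hence $S$ has no focal point on $c([0,l))$. Near each compact subarc, the normal exponential map of $S$ defines a smooth function $r$ with
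\[
r|_S=0,\qquad r(c(\tau))=\tau,\qquad|\nabla r|=u^\gamma .
\]
Also $r\ge d(S,\cdot)$ near $c(\tau)$ for $\tau>0$.

The function $-\psi-\Lambda r$ is constant on $S$ and has a critical point at $y$. Along $c$ it is not smaller than its value at $y$. Its Laplacian at $y$ is therefore nonnegative, that is, $\Lambda\Delta r(y)\le-\eps$.

By Lemma \ref{lem:point}(2), $\lambda=u^{2-2\gamma}\Delta r$ stays negative along $c$, and $(1/\lambda)_\nu\ge u^{\gamma-2}/(n-1)$. Thus
\[
\int_cu^{\gamma-2}\,ds_M\le\frac{n-1}{|\lambda(y)|},\qquad\text{while}\qquad\int_cu^\gamma\,ds_M=l .
\]
Since $\gamma-2\le0<\gamma$, we have $u^\gamma+u^{\gamma-2}\ge1$. So $c$ has finite length in $ds_M^2$. By completeness it converges to a point $x=c(l)$, and it extends to $x$ as a geodesic. By maximality $x\notin W$, so $F(x)=F_\Lambda(x)$.

\emph{Step 4: contradiction.}
We have $F(z)-F(x)\ge F_\Lambda(z)-F_\Lambda(x)$ for all $z$, so we can repeat the construction of Step 3 at $x$, along the reversed geodesic. A small piece $S'$ of the level set of $F$ through $x$ is a hypersurface normal to $c$, and $F_\Lambda\le F_\Lambda(x)$ on $S'$. It defines a smooth function $r'$ near $c([l/2,l])$, with $r'(c(\tau))=l-\tau$ and $|\nabla r'|=u^\gamma$. Also $r'\ge d(S',\cdot)$ near $c(l/2)$.

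The function $F-\Lambda r'$ is constant on $S'$, critical at $x$, and not smaller along $c$ than at $x$. Hence $\Lambda\Delta r'(x)\le\Delta F(x)\le0$. By Lemma \ref{lem:point}(2), $\Delta r'\le0$ at $c(l/2)$.

On the other hand, the bounds for $F_\Lambda$ on $S$ and $S'$ give $d(S,S')\ge l$. So $r+r'\ge l$ near $c(l/2)$, with equality at that point, and $\Delta r+\Delta r'\ge0$ there. This contradicts $\Delta r<0$ and $\Delta r'\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
We may assume that $M$ is nonparabolic. Let $U>0$ solve $\Delta U+\rho U=0$ on $M\setminus K$. Let $D$ be a compact smooth domain containing $K$ in its interior. We claim that for every $\omega\in\mathcal K$, the function $g=|\omega|^{1/\gamma}$ satisfies
\begin{equation}\label{max}
g\le mU\ \text{ on }M\setminus D,\qquad\text{where }m=\max_{\partial D}\frac gU .
\end{equation}

Dividing by $U$ turns subsolutions of $\Delta+\rho$ into subsolutions of $\dv(U^2\nabla\,\cdot\,)$, so the maximum principle is available outside $K$. Take a smooth exhaustion $\Omega_j\supset D$. Solve $\Delta u_j+\rho u_j=0$ in $\Omega_j\setminus D$, with $u_j=U$ on $\partial D$ and $u_j=0$ on $\partial\Omega_j$. The $u_j$ increase to a solution $u$ with $0<u\le U$, smooth up to $\partial D$. Extend $u$ to a smooth positive function on $M$.

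Outside a compact set, $\omega$ is the differential of a Green potential. Proposition \ref{prop:lip} therefore gives $g\le Cu$ for some constant $C\ge m$. The function
\[
g+(C-m)u_j-Cu
\]
is nonpositive on the boundary of $\Omega_j\setminus D$. Wherever it is positive we have $g>0$, so there it is a subsolution by Lemma \ref{lem:point}(1). Hence it is nonpositive on $\Omega_j\setminus D$. Letting $j\to\infty$ gives $g\le mu\le mU$, which is \eqref{max}.

Let $D'$ be a compact neighborhood of $D$. By \eqref{max}, $\sup_D|\omega|$ is a norm on $\mathcal K$, and $\sup_{D'}|\omega|\le C'\sup_D|\omega|$ with $C'$ independent of $\omega$. By interior estimates for harmonic forms and the Arzel\`a--Ascoli theorem, the unit ball of this norm is totally bounded. Hence $\dim\mathcal K<\infty$, and $M$ has finitely many nonparabolic ends.

Suppose that $\rho\ge c>0$ outside a compact set, and let $E$ be a parabolic end lying outside this set and outside $K$. There are functions $\phi_j\in C_c^\infty(E)$ with bounded Dirichlet integrals that tend to $1$ off a compact neighborhood of $\partial E$. By \eqref{P}, $E$ has finite volume. So every end of infinite volume contains a nonparabolic end.

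Finally, let $K=\emptyset$ and suppose that there are two nonparabolic ends. Take $0\ne\omega=df\in\mathcal K$. By \eqref{max}, $g/U$ attains a positive maximum on $M$. By the strong maximum principle it is constant. So equality holds in Lemma \ref{lem:point}(1), and Lemma \ref{lem:split} applies with $u=U$ and $a=\gamma$. On the universal cover, $f$ is a strictly increasing function of $t$. Hence deck transformations preserve $t$, and $M=\R\times N$. If $N$ were noncompact, $M$ would have only one end.
\end{proof}

\begin{cor}\label{cor:cat}
Let $M^n\to\R^{n+1}$, $n\ge3$, be a complete two-sided minimal immersion with second fundamental form $A$, and let $\rho=\frac{n-2}n|A|^2$. If \eqref{P} holds outside a compact set, then $M$ has finitely many ends. If \eqref{P} holds on $M$, then $M$ has one end or is a catenoid.
\end{cor}

\begin{proof}
All ends of $M$ are nonparabolic \cite{CSZ}. Also $\Ric=-A^2\ge-\frac{n-1}n|A|^2=-\gamma\rho$. So Theorem \ref{thm:ends} applies, and only the warped product needs to be identified.

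In that case $A\not\equiv0$, and $\Ric(\partial_t,\partial_t)=-(n-1)\eta''/\eta=-\gamma\rho$. Thus $|A\partial_t|^2=\frac{n-1}n|A|^2$. This forces the principal curvatures to be $k,\dots,k,-(n-1)k$ for some function $k$. By do Carmo--Dajczer \cite[Theorem 4.2]{dCD}, a hypersurface with these principal curvatures is locally a rotation hypersurface where $k\ne0$. Being minimal, it is locally a catenoid there. By analyticity and completeness, $M$ covers a catenoid, which is simply connected.
\end{proof}

For weights of arbitrary sign, the optimality of $\gamma$ is shown by the connected sums of Antonelli and Xu \cite{AX}. A Klein combination gives examples with a positive constant weight.

\begin{prop}\label{prop:sharp}
For every $n\ge3$ and $\lambda<n-2$ there is a complete hyperbolic $n$-manifold with $\lambda_1\ge\lambda$ and infinitely many nonparabolic ends. In particular $H^1(L^2)$ is infinite dimensional.
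\end{prop}

\begin{proof}
Let $M_0=\R\times N$ with metric $dt^2+\cosh^2t\,ds_N^2$, where $N^{n-1}$ is a closed hyperbolic manifold. Then $M_0$ is hyperbolic. The positive eigenfunction $\cosh^{2-n}t$ shows that $\lambda_1(M_0)\ge n-2$.

The region $\{t>0\}$ contains an embedded half-space of $\mathbb H^n$. Given $L>0$, choose two smaller half-spaces $H^\pm$ whose $L$-neighborhoods are disjoint and lie inside it. Take copies of $M_0$ indexed by $j\in\mathbb Z$, and remove the interiors of $H^\pm$ from each. Glue $\partial H^+$ in the $j$-th copy isometrically to $\partial H^-$ in the $(j+1)$-st copy. The resulting manifold $M$ is complete and hyperbolic. The region $\{t<0\}$ of each copy is a nonparabolic end of $M$.

Let $\zeta=\frac{\pi}{2L}\min(s,L)$, where $s$ is the distance to the union of the seams. For $\phi\in C_c^\infty(M)$,
\[
\int_M|\nabla\phi|^2\ge\int_M|\nabla(\phi\sin\zeta)|^2+\int_M|\nabla(\phi\cos\zeta)|^2-\frac{\pi^2}{4L^2}\int_M\phi^2 .
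\]
The function $\phi\sin\zeta$ vanishes on the seams, so it is a sum of test functions on copies of $M_0$. The function $\phi\cos\zeta$ is supported in disjoint collars, each isometric to a subset of $\mathbb H^n$. Since $\lambda_1(\mathbb H^n)=\frac{(n-1)^2}4\ge n-2$, we get $\lambda_1(M)\ge n-2-\pi^2/(4L^2)$. Now take $L$ large. The last assertion holds because $\mathcal K\subset H^1(L^2(M))$ by \cite{LT}.
\end{proof}

Given $\beta>\gamma$, choose $\lambda$ with $\frac{n-1}\beta<\lambda<n-2$. Then $\rho\equiv\lambda$ satisfies \eqref{P}, (G) and $\Ric\ge-\beta\rho+\eps$ for some $\eps>0$. So $\gamma$ cannot be increased in Theorem \ref{thm:ends} or in Theorem \ref{thm:forms}.

\section*{Finiteness and vanishing of $L^2$ harmonic forms}

In this section the hypotheses of Theorem \ref{thm:forms} are in force, and $\|\cdot\|$ is the $L^2$ norm. Let $\mathcal E$ be the $L^2$ closure of $\{d\phi:\phi\in C_c^\infty(M)\}$. Since $M$ is complete, $L^2$ harmonic 1-forms are closed and coclosed, and so they are orthogonal to $\mathcal E$. Therefore:
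\begin{equation}\label{inj}
\text{if }\omega\in H^1(L^2(M))\text{ and }0\in\omega+\mathcal E,\text{ then }\omega=0 .
\end{equation}

In case (a) we first normalize the constants. Since $\rho\ge0$, we may assume $\beta\ge1$. Choose $\theta\in(\beta/\gamma,1)$ and replace $(\rho,\beta)$ by $(\theta\rho,\beta/\theta)$. We then have
\begin{equation}\label{sub}
1\le\beta<\gamma,\qquad\int_M\rho\phi^2\le\theta\int_M|\nabla\phi|^2,\qquad\theta<1 .
\end{equation}

\begin{lem}\label{lem:int}
Let $\Omega\subset M$ be open, and let $u=e^v$ be smooth with $\Delta u+\rho u\le0$ on $\Omega$. Let $\omega$ be a smooth closed 1-form on $\Omega$ with $\dv(u^b\omega)=0$, and let $\chi\in C_c^\infty(\Omega)$.

In case {\rm(a)} there is a $b\in(0,1)$, depending only on $n$ and $\beta$, for which
\begin{equation}\label{estA}
\int\chi^2|\nabla\omega|^2\le C\int P^2|\nabla\chi|^2+C\int_K\chi^2P^2 .
\end{equation}

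In case {\rm(b)}, for $b=\frac1{n-2}$,
\begin{equation}\label{estB}
\int\chi^2\big(|\nabla P-P\nabla v|^2+|\nabla^\top P|^2+|\sigma|^2\big)\le C\int P^2|\nabla\chi|^2+C\int_K\chi^2P^2 .
\end{equation}
The constant $C$ depends only on $n$, $\beta$ and a lower bound for $\Ric$ on $K$.
\end{lem}

\begin{proof}
Almost everywhere on $\{P=0\}$ we have $\nabla\omega=0$ and $\nabla P=0$, so all integrands are taken to be zero there. Elsewhere write
\[
p=P_\nu,\qquad q=Pv_\nu,\qquad X=\nabla^\top P,\qquad Z=P\,\nabla^\top v .
\]
The equation for $\omega$ says that $\dv\omega=-bq$. By \eqref{boch},
\[
\dv\big(P\nabla P-(\dv\omega)\,\omega\big)=|\nabla\omega|^2-(\dv\omega)^2+\Ric(\omega,\omega).
\]
Integrating against $\chi^2$ gives
\[
\int\chi^2\big(|\nabla\omega|^2-b^2q^2+\Ric(\omega,\omega)\big)=-2\int\chi P\big(\chi_\nu(p+bq)+\la\nabla^\top\chi,X\ra\big).
\]
Next, integrating $\rho\le-\Delta v-|\nabla v|^2$ against $\chi^2P^2$ gives
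\[
\int\chi^2\big(\rho P^2-2pq+q^2-2\la X,Z\ra+|Z|^2\big)\le2\int\chi P\big(\chi_\nu q+\la\nabla^\top\chi,Z\ra\big).
\]
Add $\beta$ times this inequality to the previous identity, and use \eqref{kato}. We obtain
\begin{multline}\label{main}
\int\chi^2\big(E_b+\Ric(\omega,\omega)+\beta\rho P^2\big)\\
\le2\int\chi P\Big(\chi_\nu\big((\beta-b)q-p\big)+\la\nabla^\top\chi,\beta Z-X\ra\Big),
\end{multline}
where
\[
E_b=p^2+\frac{(p+bq)^2}{n-1}-b^2q^2-2\beta pq+\beta q^2+\beta|X-Z|^2+(2-\beta)|X|^2+|\sigma|^2 .
\]
For $b=\gamma-1=\frac1{n-2}$, expanding the squares shows that
\[
E_{\gamma-1}=\Big(\frac n{n-1}-\gamma+\beta\Big)(p-q)^2+(\gamma-\beta)p^2+\beta|X-Z|^2+(2-\beta)|X|^2+|\sigma|^2 .
\]
The first coefficient is at least $\frac12$, because $\beta\ge1$.

In case (a), we have $\beta<\gamma\le2$, so $E_{\gamma-1}$ is a positive definite form in $(p,q,X,Z,\sigma)$. The same is true of $E_b$ for some $b\in(0,\gamma-1)\subset(0,1)$. In particular $E_b\ge c|\nabla\omega|^2$.

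In case (b), we have $\beta=\gamma<2$, so $E_{\gamma-1}$ is positive definite in $(p-q,X,Z,\sigma)$. Moreover $(\beta-b)q-p=q-p$.

In either case the right side of \eqref{main} is at most $\frac12\int\chi^2E_b+C\int P^2|\nabla\chi|^2$. Finally, $\Ric(\omega,\omega)+\beta\rho P^2$ is nonnegative outside $K$ and at least $-CP^2$ on $K$.
\end{proof}

To apply the lemma, we need representatives that are coclosed for the weight $u^b$ but square integrable for the unweighted measure. In case (b), a Hardy inequality provides them.

\begin{lem}\label{lem:repB}
In case {\rm(b)}, let $u=e^v$ solve $\Delta u+\rho u=0$ on $M$, and let $b=\frac1{n-2}$. There is a linear map $\omega\mapsto\bar\omega\in\omega+\mathcal E$ on $H^1(L^2(M))$ such that $\bar\omega$ is smooth and closed, and $\dv(u^b\bar\omega)=0$.
\end{lem}

\begin{proof}
For $\psi\in C_c^\infty(M)$,
\[
\int_M(\rho+|\nabla v|^2)\psi^2=-\int_M\psi^2\Delta v=2\int_M\psi\la\nabla\psi,\nabla v\ra .
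\]
Hence $\|\psi\,dv\|\le\kappa\|d\psi\|$ with $\kappa=2$. If $\rho$ is a positive constant, then $\Ric$ is bounded below, and $|\nabla v|$ is bounded by the gradient estimate of Cheng and Yau \cite{CY}. Then $\rho\ge c|\nabla v|^2$ for some $c>0$, and we may take $\kappa=2/(1+c)$. In both parts of case (b) we therefore have $b\kappa<1$.

It follows that $(dh,d\psi)\mapsto\int\la dh,d\psi-b\psi\,dv\ra$ extends to a bounded coercive bilinear form on $\mathcal E$. By the Lax--Milgram theorem there is a unique $\bar\omega\in\omega+\mathcal E$ with
\[
\int_M\la\bar\omega,d\psi-b\psi\,dv\ra=0\quad\text{for all }\psi\in C_c^\infty(M).
\]
Taking $\psi=u^b\phi$ gives $\dv(u^b\bar\omega)=0$. Since $\bar\omega$ is also closed, it is smooth by elliptic regularity.
\end{proof}

In case (a) with $n=3$, the exponent $b$ is close to $1$ and this argument fails. Instead we choose the supersolution so that it dominates the solution of the weighted equation. The idea of building a majorant into the weight is borrowed from Rubio de Francia's algorithm \cite{RdF}.

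\begin{lem}\label{lem:repA}
Assume \eqref{sub}. Let $0<b<1$, and let $\omega_1,\dots,\omega_J$ be orthonormal in $H^1(L^2(M))$. There is a constant $C_J=C(J,b,\theta)$ with the following property. Every smooth bounded domain $\Omega$ carries a positive $u\in C^\infty(\overline\Omega)$ with $\Delta u+\rho u\le0$, such that the solutions $h_i\in H_0^1(\Omega)$ of
\begin{equation}\label{weq}
\dv\big(u^b(\omega_i+dh_i)\big)=0
\end{equation}
satisfy $\|\omega_i+dh_i\|_{L^2(\Omega)}\le C_J$.
\end{lem}

\begin{proof}
All norms are taken on $\Omega$. Let $Q(\phi,\psi)=\int\la\nabla\phi,\nabla\psi\ra-\rho\phi\psi$. On $H_0^1(\Omega)$ we have
\[
(1-\theta)\|\nabla\phi\|^2\le Q(\phi,\phi)\le\|\nabla\phi\|^2 .
\]
Fix a positive solution of $\Delta U+\rho U=0$ on $M$, scaled so that $\|\nabla U\|\le1$.

\emph{Step 1: a fixed point.}
For large $B$, the set
\[
\mathcal C=\{u\in H^1(\Omega):\ U\le u\le B,\ \|\nabla u\|\le B\}
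\]
is nonempty, convex and compact in $L^2(\Omega)$. For measurable $u$ with $U\le u\le B$, let $h_i[u]\in H^1_0(\Omega)$ be the weak solution of \eqref{weq}. Testing with $(\pm h_i-k)_+$ gives, for all $k\ge0$,
\[
\int_{\{|h_i|>k\}}|\nabla h_i|^2\le\Big(\frac B{\min U}\Big)^b\,\|\omega_i\|_\infty^2\,\operatorname{vol}\{|h_i|>k\}.
\]
Stampacchia's iteration then yields
\begin{equation}\label{stamp}
\|\nabla h_i\|+\|h_i\|_\infty\le C_1B^{b/2},
\end{equation}
with $C_1$ independent of $u$ and $B$. For two such weights $u$ and $u'$, subtracting the equations gives
\[
\|\nabla(h_i[u]-h_i[u'])\|\le C\,\|(u^b-u'^b)(\omega_i+dh_i[u])\| .
\]
By dominated convergence, $u\mapsto h_i[u]$ is continuous from $L^2$ to $H_0^1$.

Put $H=\sum_i|h_i[u]|$, and let $w=w[u]$ minimize $Q(w,w)$ among the functions $w\in H_0^1(\Omega)$ with $w\ge H$. Then $Q(w,\phi)\ge0$ for all $0\le\phi\in H_0^1(\Omega)$. Comparing $w$ with $H$ gives
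\begin{equation}\label{wbound}
\|\nabla w\|\le(1-\theta)^{-1/2}\sum_i\|\nabla h_i\| .
\end{equation}
The function $w-H$ is the $Q$-orthogonal projection of $-H$ onto the cone of nonnegative functions. So $w$ depends continuously on $H$, and hence on $u$.

If $H\le cU$, then $w\le cU$. To see this, let $\phi=(w-cU)_+$. The function $w-\phi$ is admissible, so $Q(w,\phi)\le0$. Since $Q(U,\phi)=0$, we get $Q(\phi,\phi)=Q(w-cU,\phi)\le0$, and so $\phi=0$.

Together with \eqref{stamp}, these facts show that $\|\nabla w\|+\|w\|_\infty\le C_2B^{b/2}$. So for large $B$, the map $u\mapsto U+w[u]$ sends $\mathcal C$ continuously into itself. By Schauder's theorem it has a fixed point $u=U+w$. In particular $u\ge|h_i|$ for all $i$.

\emph{Step 2: the uniform bound.}
Let $\alpha_i=\omega_i+dh_i$ and $0<\eps\le1$. Test \eqref{weq} with
\[
\psi=h_i\,(|h_i|+\eps u)^{-b}\in H_0^1(\Omega).
\]
We have $u^bd\psi=m\,dh_i+m'du$, where
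\[
m=\Big(\frac u{|h_i|+\eps u}\Big)^b\Big(1-\frac{b|h_i|}{|h_i|+\eps u}\Big),\qquad
m'=-\Big(\frac u{|h_i|+\eps u}\Big)^b\frac{b\eps h_i}{|h_i|+\eps u}.
\]
Because $|h_i|\le u$, these satisfy $\frac{1-b}2\le m\le\eps^{-b}$ and $|m'|\le\eps^{1-b}$. From $\int\la\alpha_i,m(\alpha_i-\omega_i)+m'du\ra=0$ and $\|\omega_i\|\leq1$ we get
\[
\frac{1-b}2\,\|\alpha_i\|\le\eps^{-b}+\eps^{1-b}\|\nabla u\| .
\]
By \eqref{wbound}, $\|\nabla u\|\le1+(1-\theta)^{-1/2}\sum_j(\|\alpha_j\|+1)$. Choose $\eps$ so that
\[
J\eps^{1-b}(1-\theta)^{-1/2}\le\frac{1-b}4,
\]
and sum over $i$. This bounds $\sum_i\|\alpha_i\|$ in terms of $J$, $b$ and $\theta$ only.

\emph{Step 3: smoothing.}
Let $L=-\Delta-\rho$ with Dirichlet conditions on $\Omega$, and put $w_s=e^{-sL}w\in C^\infty(\overline\Omega)$ for $s>0$. The semigroup preserves positivity, and $0\le w\le cU$ for some $c$. Hence $0\le w_s\le cU$, and
\[
Q(w_s,\phi)=Q(w,e^{-sL}\phi)\ge0\quad\text{for }0\le\phi\in H^1_0(\Omega).
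\]
So the functions $U+w_s$ are smooth, uniformly bounded supersolutions that converge to $u$ in $L^2$ as $s\to0$. By the continuity established in Step 1, $U+w_s$ has the required property for small $s$, after increasing the bound by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We use three preliminary facts.

First, completeness gives cutoff functions $\chi_R$ that equal $1$ on the ball of radius $R$ about a fixed point and satisfy $|\nabla\chi_R|\le2/R$.

Second, when $K=\emptyset$ the volume of $M$ is infinite. If $\rho\equiv0$, this is the theorem of Calabi and Yau for $\Ric\ge0$. Otherwise it follows by applying \eqref{P} to $\chi_R$.

Third, for the finiteness statement we may enlarge $K$ to a compact smooth domain. By Rellich's theorem, a space of 1-forms on $K$ all of whose elements satisfy
\begin{equation}\label{rel}
\int_K|\nabla\alpha|^2\le C\int_K|\alpha|^2
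\end{equation}
has dimension at most a number $J_0$ depending only on $K$ and $C$.

\emph{Case} (a). Take $b$ from Lemma \ref{lem:int}, and let $V\subset H^1(L^2(M))$ be a finite dimensional subspace. Apply Lemma \ref{lem:repA} to an orthonormal basis of $V$ and an exhaustion $\Omega_j$, and extend the functions $h_i$ by zero. This gives linear maps $\omega\mapsto\omega^{(j)}\in\omega+\mathcal E$ on $V$. They are bounded in $L^2(M)$ uniformly in $j$, and Lemma \ref{lem:int} applies to $\omega^{(j)}$ on $\Omega_j$.

By \eqref{estA}, the forms $\omega^{(j)}$ are bounded in $H^1_{\rm loc}$. So a subsequence of the maps converges, weakly in $L^2(M)$ and strongly in $L^2_{\rm loc}$, to a linear map $\omega\mapsto\bar\omega\in\omega+\mathcal E$. In \eqref{estA} take $\chi=\chi_R$, let $j\to\infty$, and then let $R\to\infty$. We obtain
\[
\int_M|\nabla\bar\omega|^2\le C\int_K|\bar\omega|^2,
\]
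with $C$ independent of $V$. If $\bar\omega$ vanishes on $K$, then it is parallel and hence zero, and so $\omega=0$ by \eqref{inj}. Thus $\omega\mapsto\bar\omega|_K$ is injective and its image satisfies \eqref{rel}. Therefore $\dim V\le J_0$.

If $K=\emptyset$, then $\bar\omega$ is parallel and square integrable. Since the volume is infinite, $\bar\omega=0$, and so $\omega=0$.

\emph{Case} (b). Let $u$ and $\bar\omega$ be as in Lemma \ref{lem:repB}, and let $P$ and $\sigma$ refer to $\bar\omega$. Since $P\in L^2(M)$, we may take $\chi=\chi_R$ in \eqref{estB} and let $R\to\infty$. This gives
\begin{equation}\label{fin}
\int_M\Big(u^2\big|\nabla(P/u)\big|^2+|\nabla^\top P|^2+|\sigma|^2\Big)\le C\int_KP^2 .
\end{equation}
By \eqref{kato}, $|\nabla\bar\omega|^2$ is at most a constant times the sum of this integrand and $P^2|\nabla v|^2$. As $|\nabla v|$ is bounded on $K$, the forms $\bar\omega|_K$ satisfy \eqref{rel} with a uniform constant. If $\bar\omega$ vanishes on $K$, then $P/u$ is constant by \eqref{fin}. Then $\bar\omega=0$, and so $\omega=0$. Hence $\dim H^1(L^2(M))\le J_0$.

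Now let $K=\emptyset$ and $\omega\ne0$. Then $\bar\omega\ne0$, and \eqref{fin} gives $P=cu$ with $c>0$, $\nabla^\top P=0$ and $\sigma=0$. Moreover,
\[
\dv\bar\omega-P_\nu=-(b+1)Pv_\nu=-\gamma Pv_\nu .
\]
So Lemma \ref{lem:split} applies with $a=1$.

Suppose that some deck transformation shifts $t$. Then $u$ is a periodic function of $t$ on the cover, so it attains its minimum. Since $\rho\ge0$, $u$ is superharmonic, and hence constant. This contradicts $P\in L^2(M)$, as the volume is infinite. Therefore $M=\R\times N$. Finally,
\[
\|P\|^2=c^2\operatorname{vol}(N)\int_\R\eta^{3-n}\,dt<\infty ,
\]
which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wang}]
Apply case (b) of Theorem \ref{thm:forms} with $\rho=n-2$. A positive solution of $\eta''=\eta$ with $\int_\R\eta^{3-n}<\infty$ is a multiple of a translate of $\cosh t$.
\end{proof}

\begin{rem}
Only Lemma \ref{lem:repB} limits the endpoint when $n=4$. There $b\kappa=1$ for a general weight, so the Hardy inequality just fails to give coercivity. For $n=3$ the coefficient $2-\beta$ in $E_b$ also vanishes at the endpoint.
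\end{rem}

\end{document}
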